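\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Psaut}{\mathrm{Psaut}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\p}{{\rm p}}
\newcommand{\g}{\mathfrak{g}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Pseudoautomorphisms beyond the Weyl group]{Pseudoautomorphisms of point blow-ups of $\P^3$\\ beyond the Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

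\begin{document}

\begin{abstract}
We show that pseudoautomorphisms of blow-ups of $\P^3$ at points need not act through the Weyl group, even when no four points are coplanar. We give an example with $8$ points, and a blow-up at $10$ points whose pseudoautomorphism group has Zariski dense image in the group of all automorphisms of the Picard group fixing the canonical class. The latter threefold carries a primitive pseudoautomorphism whose first and second dynamical degrees are distinct and are not Salem numbers.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Kantor and Nagata, every automorphism of a blow-up of $\P^2$ acts on the Picard group through a Weyl group, however special the points are; see \cite[Chapter VI]{DO88}. The classical work of Kantor \cite{Kan97} and Coble \cite{Cob16} suggests the same picture for pseudoautomorphisms of the blow-up $X_\p$ of $\P^3$ at an $r$-tuple of points $\p$. Here the Weyl group $W_{3,r}$ is generated by permutations of the points and by standard Cremona transformations centered at four of them. It preserves the hyperbolic quadratic form
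$$q\Big(dH-\sum m_iE_i\Big)=2d^2-\sum m_i^2$$
on $\Pic(X_\p)$, where $H$ is the hyperplane class and the $E_i$ are the exceptional divisors.

The classical theory in space is known to have gaps; see \cite[Remark 1]{Dol11} and \cite{BH15}. Gachet \cite[Proposition 3.1]{Gac25} proved that pseudoautomorphisms preserve $q$ for $r\le 8$ very general points, and used this to show that there is no nontrivial one for $r=8$. For special points, the pseudoautomorphisms constructed in \cite{Cob19,DO88,PZ14,BDK15} all come from the Weyl group. In this note, we show that the picture is false in general.

\begin{theorem}\label{thm-eight}
Let $\p$ consist of seven very general points $p_1,\ldots,p_7$ on a twisted cubic and of a very general point $p_8\in\P^3$. Then $X=X_\p$ has a pseudoautomorphism $\iota$ of order two such that
$$\iota^*H=51H-26\sum_{i=1}^8E_i,\qquad \iota^*E_i=-3K_X-E_i\ \ (i\le 7),\qquad \iota^*E_8=-4K_X-E_8.$$
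The map $\iota^*$ does not preserve $q$, hence does not belong to $W_{3,8}$.
\end{theorem}

No four of these points are coplanar. Among such configurations, eight is the least number of points for which $q$ can fail to be preserved; see Proposition \ref{prop-seven}.

One may hope to repair the picture by using another quadratic form or another Coxeter group of isometries. Our main result rules this out: with ten points, the only algebraic constraints on the action of pseudoautomorphisms are the obvious ones.

\begin{theorem}\label{thm-dense}
There is a $10$-tuple $\p$ of points of $\P^3$, no four of them coplanar, such that the image of the pseudoautomorphism group of $X=X_\p$ is Zariski dense in
$$\{M\in\GL(\Pic(X)\otimes\C)\mid MK_X=K_X,\ \det M=\pm1\}.$$
\end{theorem}

The failure is also visible on birational invariants. A pseudoautomorphism of a threefold that preserves a non-degenerate quadratic form on the N\'eron--Severi space has equal dynamical degrees $\lambda_1=\lambda_2$.

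\begin{theorem}\label{thm-dyn}
The threefold constructed for Theorem \ref{thm-dense} has a pseudoautomorphism $g$ whose action on the Picard group has characteristic polynomial
$$(t-1)(t+1)^6(t^4-92t^3+94t^2-100t+1).$$
Its dynamical degrees satisfy $90<\lambda_1(g)<91$ and $99<\lambda_2(g)<100$. They have degree four and are not Salem numbers. The map $g$ is primitive, and it is birationally conjugate neither to a pseudoautomorphism acting through a Weyl group $W_{3,r}$, nor to an automorphism of a smooth projective threefold.
\end{theorem}

Primitive maps were known on other rational threefolds; see e.g. \cite{OT15,BCK14}. To our knowledge, $g$ is the first pseudoautomorphism of a point blow-up of $\P^3$ with $\lambda_1\neq\lambda_2$. Such a map needs at least nine points; see Remark \ref{rem-nine}.

Theorem \ref{thm-eight} also bears on an assertion of Kantor. In his memoir on transformations without fundamental curves of the first kind, he states that a transformation and its inverse always have the same degree \cite[Theorem IX]{Kan97}. Blanc and Hed\'en \cite[Section 3]{BH15} showed that this fails in the group generated by $\Aut(\P^3)$ and the standard Cremona transformation, by an example that contracts a plane onto a line. It also fails when no such contraction occurs.

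\begin{corollary}\label{cor-kantor}
There is a Cremona transformation of $\P^3$ of degree $57$, with inverse of degree $49$, that lifts to an isomorphism in codimension one between two blow-ups of $\P^3$ at eight distinct points. In particular, neither it nor its inverse contracts a surface onto a curve.
\end{corollary}

Our results exclude factorizations into standard Cremona transformations centered at the blown-up points. We do not decide whether $\iota$ has a factorization into standard Cremona transformations with arbitrary centers.

The source of these examples is that a twisted cubic through seven of the points is $K$-positive. We blow it up and contract the exceptional divisor in the other direction. This yields a double cover of $\P(1,1,2,4)$, and $\iota$ is the covering involution. For ten points, we take the nodes of a quartic surface containing the cubic, and combine $\iota$ with the classical Kantor involutions attached to seven of the nodes; see Sections \ref{sec-3}, \ref{sec-4} and \ref{sec-5}. The use of Kantor involutions on the nodes of a quartic goes back to Coble's study of the symmetroid \cite{Cob19}. Covering involutions of weak Fano threefolds were composed to produce pseudoautomorphisms in \cite{BL15}, and our double cover belongs to a known family of Fano threefolds with an anticanonical base point \cite{JR06}.

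\section{Notations and preliminaries}\label{sec-2}

We work over $\C$. For a smooth projective rational threefold $X$, let $\Psaut(X)$ be the group of birational self-maps that are isomorphisms in codimension one, and let $\Psaut^*(X)\subset\GL(\Pic(X))$ be the group of their pullbacks. As in \cite{Gac25}, points of $\P^3$ are called {\it linearly independent} if any four or fewer of them are projectively independent.

On $X_\p$, we set
$$S=-\tfrac12K_{X_\p}=2H-\sum E_i,$$
so that $q(D)=D^2\cdot S$. The class $S$ is fixed by $\Psaut^*(X_\p)$. We also write $q$ for the associated bilinear form. The group $W_{3,r}$ is generated by the $q$-orthogonal reflections in the classes $E_i-E_{i+1}$ and $H-E_1-E_2-E_3-E_4$. A set of indices used as a subscript of $E$, $e$ or $v$ denotes a sum, as in $E_T=\sum_{j\in T}E_j$.

\subsection{K3 surfaces}\label{sub-k3}
A {\it root} is a class of square $-2$. We use the following standard facts on a projective K3 surface $\Sigma$; see \cite{SD74} and \cite[Chapters 2, 8, 11, 14]{Huy16}. We write $R(\Sigma,L)=\bigoplus_{m\ge0}H^0(\Sigma,mL)$.
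\begin{enumerate}
\item Every primitive sublattice of signature $(1,\rho-1)$ of $U^3\oplus E_8(-1)^2$ is the Picard lattice of some $\Sigma$. A class of positive square becomes nef after a change of sign and reflections in roots.
\item A nef class $L$ with $L^2>0$ is base point free unless $L=kf+\xi$, with $f$ an elliptic curve, $\xi$ a $(-2)$-curve and $f\cdot\xi=1$.
\item If $L$ is nef, $L^2=4$, and no isotropic class has degree $1$ or $2$ against $L$, then $|L|$ maps $\Sigma$ birationally onto a normal quartic, contracting exactly the curves orthogonal to $L$.
\item If $L$ is base point free and $L^2=2$, then $R(\Sigma,L)=\C[x_0,x_1,y,z]/(z^2-G(x_0,x_1,y))$ with generators of degrees $1,1,1,3$.
\item If $f$ is nef, $f^2=0$, and $c$ is a $(-2)$-curve with $f\cdot c=1$, then $|f|$ is an elliptic pencil with section $c$. The Weierstrass model gives $R(\Sigma,f+c)=\C[x_0,x_1,y,z]/(z^2-G(x_0,x_1,y))$ with generators of degrees $1,1,4,6$.
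\end{enumerate}

\subsection{Dynamical degrees}\label{sub-dyn}
For $g\in\Psaut(X)$, we have $(g^n)^*=(g^*)^n$ on $\Pic(X)$. So $\lambda_1(g)$ is the spectral radius of $g^*$, and $\lambda_2(g)=\lambda_1(g^{-1})$ is that of its inverse. Both are invariant under birational conjugacy \cite{DS05}. A birational self-map of a threefold is {\it primitive} if it preserves no rational fibration over a curve or a surface. By the product formula of \cite{DN11}, this holds as soon as $\lambda_1\ne\lambda_2$; see \cite{OT15}.

We also use \cite[Theorem C]{LB19}: for an automorphism of a compact K\"ahler threefold, every Galois conjugate of $\lambda_1$ has its modulus in the set
\begin{equation}\label{eq-lb}
\left\{\lambda_1,\ \lambda_2^{-1},\ \lambda_2/\lambda_1,\ \lambda_1^{-1/2},\ \lambda_2^{1/2},\ (\lambda_1/\lambda_2)^{1/2}\right\}.
\end{equation}

\subsection{Few points}
This subsection is only needed for the lower bounds on the number of points.

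\begin{proposition}\label{prop-seven}
If $\p$ consists of $r\le7$ linearly independent points, then $\Psaut^*(X_\p)$ preserves $q$.
\end{proposition}

\begin{proof}
Let $g\in\Psaut(X_\p)$, and assume first that $S$ is nef. Write $g=\beta\alpha^{-1}$, where $\alpha$ and $\beta$ are birational morphisms from a smooth projective threefold. They have the same exceptional divisors, and the negativity lemma applied to both gives $\alpha^*S=\beta^*S$. For a divisor $D$, we have $\alpha^*g^*D=\beta^*D+F$ with $F$ exceptional, so
$$q(g^*D)-q(D)=F\cdot\alpha^*S\cdot\alpha^*g^*D+F\cdot\beta^*S\cdot\beta^*D=0.$$

Assume now that $S\cdot C<0$ for an irreducible curve $C$. The class $S$ is nef on each $E_i$ and on the strict transform of each plane. So the image of $C$ is a non-planar curve lying on three independent quadrics. It is thus a twisted cubic, and it contains $r=7$ of the points. Then $|S|$ is the net of quadrics containing this cubic. Its reducible members are the $E_i+F_i$, where $F_i$ is the strict transform of the cone over the cubic with vertex $p_i$. Hence $g$ permutes the fourteen divisors $E_i,F_i$.

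A member of $|S+F_i|$ comes from a quartic that is triple at $p_i$ and double at the other points. This quartic contains the cubic and the six lines $p_ip_j$. These curves lie on the cone and have total degree $9>8$, so the quartic contains the cone. Thus $h^0(S+F_i)=3$, whereas $h^0(S+E_j)\ge4$. It follows that $g^*$ permutes the $E_i$, and fixes $2H=S+\sum E_i$.
\end{proof}

\begin{remark}\label{rem-nine}
For any $r\le8$ points, we have $h^0(S)\ge2$. The non-constant map defined by $|S|$ semi-conjugates any pseudoautomorphism to a projective automorphism of its image, so $\lambda_1=\lambda_2$ by the product formula. We do not know whether $\lambda_1\neq\lambda_2$ can occur for $r=9$.
\end{remark}

\section{Nodal quartics with seven nodes on a twisted cubic}\label{sec-3}

Let $r\in\{8,10\}$. Let $\Lambda_r$ be the even lattice with basis $h,e_1,\ldots,e_r,c$, in which $h,e_1,\ldots,e_r$ are pairwise orthogonal and
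$$h^2=4,\quad e_i^2=c^2=-2,\quad c\cdot h=3,\quad c\cdot e_i=1\ \ (i\le7),\quad c\cdot e_i=0\ \ (i\ge8).$$

\begin{definition}
A {\it $\Lambda_r$-surface} is a projective K3 surface $\Sigma$ with an isometry $\Pic(\Sigma)\simeq\Lambda_r$ under which $h$ is nef and every $e_i$ is effective.
\end{definition}

Our configurations of points are provided by the following proposition.

\begin{proposition}\label{prop-quartic}
There exist $\Lambda_r$-surfaces. For any such surface, $|h|$ is the minimal resolution of a quartic whose singularities are $r$ nodes $p_1,\ldots,p_r$, with exceptional curves $e_1,\ldots,e_r$. The nodes are linearly independent. The class $c$ is that of a $(-2)$-curve, whose image is a twisted cubic containing $p_1,\ldots,p_7$ and no other node.
\end{proposition}

We first list the roots of small degree. For $\xi\in\Lambda_r$, let $d=\xi\cdot h$ be its {\it degree}, let $m_i=\xi\cdot e_i$, and let $a$ be the coefficient of $c$ in $\xi$. Then
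\begin{equation}\label{eq-cong}
d\equiv 3a \bmod 4,\qquad m_i\equiv a\bmod 2\ \ (i\le7),\qquad m_i\equiv0\bmod 2\ \ (i\ge8).
\end{equation}
The vector $\eta=c-\frac34h+\frac12(e_1+\cdots+e_7)$ is orthogonal to $h$ and to all $e_i$, and $\eta^2=-\frac34$. So $\Lambda_r$ has signature $(1,r+1)$, and $\xi=\frac d4h-\sum\frac{m_i}2e_i+a\eta$. This gives
\begin{equation}\label{eq-norm}
2\sum_{i=1}^r m_i^2+3a^2=d^2-4\xi^2,\qquad 4\,\xi\cdot c=3d-2\sum_{i=1}^7m_i-3a.
\end{equation}

\begin{lemma}\label{lem-roots}
In $\Lambda_r$, the roots of degree $0$ are the $\pm e_i$. There is no class of degree $1$ and square at least $-2$, and no isotropic class of degree $2$. A root with $1\le d\le4$ and all $m_i\ge0$ is one of the following:
\begin{itemize}
\item a class with $d=2$, $a=\pm2$ and all $m_i=0$;
\item the class $c$;
\item a class $h-e_J$ with $|J|=3$.
\end{itemize}
\end{lemma}

\begin{proof}
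We combine \eqref{eq-cong} with the first identity in \eqref{eq-norm}, whose right-hand side is $d^2+8$ for a root. If $d$ is odd, so are $a,m_1,\ldots,m_7$, and the left-hand side is at least $17$. This excludes $d=1$, and forces $\xi=c$ for $d=3$. If $d=2$, then $3a^2\ge12$, which gives both claims in that degree. For a root with $d=0$ or $4$, the integer $a$ is divisible by $4$, hence zero. The $m_i$ are then even, with $\sum m_i^2=4$ or $12$ respectively.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-quartic}]
Set $\alpha=h-e_4-e_5-e_6-e_7$. Let $h'=h+2\alpha$, let $e_i'=e_i+\alpha$ for $4\le i\le7$, and let $e'_i=e_i$ otherwise. Then $h',e'_1,\ldots,e'_r,c$ is a basis of $\Lambda_r$. The classes $h',e'_i$ have the same Gram matrix as $h,e_i$, while $c\cdot h'=1$, $c\cdot e'_i=1$ for $i\le3$, and $c\cdot e_i'=0$ for $i\ge4$. We map this basis to $U^3\oplus E_8(-1)^2$ as follows.
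\begin{itemize}
\item In the first $E_8(-1)$, send $c$ to the trivalent simple root, $e'_1,e'_2,e'_3$ to its neighbors, and $e'_8$ to the end of the longest arm.
\item In the second $E_8(-1)$, send $e'_4,\ldots,e'_7$ to pairwise non-adjacent simple roots.
\item If $r=10$, send $e'_9$ and $e'_{10}$ to roots in the first and second copies of $U$.
\item Send $h'$ to $\omega+u$. Here $\omega$ lies in the first $E_8(-1)$ and pairs to $1$ with the trivalent root and to $0$ with the other simple roots, and $u$ is a primitive vector of square $4-\omega^2$ in the third copy of $U$.
\end{itemize}
This is a primitive embedding. So there is a K3 surface with Picard lattice $\Lambda_r$ and $h$ nef. Reflections in the $e_i$ fix $h$, and allow us to make every $e_i$ effective.

Let $\Sigma$ be a $\Lambda_r$-surface. By Lemma \ref{lem-roots}, the curves of degree $0$ are exactly the $e_i$, there is no curve of degree $1$, and $|h|$ resolves a quartic with $r$ nodes. The root $c$ is effective. As there is no curve of degree $1$, we have $c=c_0+\sum n_ie_i$ with $c_0$ irreducible and $n_i\ge0$. From
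$$-2\le c_0^2=-2-2\sum_{i\le7}n_i-2\sum_i n_i^2$$
we get $c=c_0$.

Assume that four nodes $p_i$, $i\in I$, are coplanar. Then $D=h-e_I$ is effective and $D^2=-4$, so $D$ has a component $\xi$ with $D\cdot\xi<0$. This is a $(-2)$-curve of degree at most $4$. Since $D\cdot e_i\ge0$, Lemma \ref{lem-roots} leaves only $\xi=c$ and $\xi=h-e_J$. In the first case, $D-\xi$ is effective of degree $1$. In the second case, $D-\xi=e_J-e_I$ is a non-negative combination of the $e_i$, although $I\not\subset J$. Both are impossible, so the nodes are linearly independent.

Finally, the image of $c$ is an irreducible cubic curve that contains exactly the nodes $p_1,\ldots,p_7$. It is not planar, so it is a twisted cubic.
\end{proof}

We now single out the sets of nodes that give rise to involutions. For $A\subset\{1,\ldots,r\}$, we denote its complement by $T$ and set $s_A=2h-e_A$.

\begin{definition}
We call $A=\{1,\ldots,8\}$ {\it the octad}, and then set $P_A=2s_A-c$. For $r=10$, we call $A$ a {\it good heptad} if $|T|=3$ and at least two elements of $T$ are at most $7$, and then set $P_A=2s_A$.
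\end{definition}

\begin{lemma}\label{lem-nef}
Let $\Sigma$ be a $\Lambda_r$-surface, and let $A$ be a good heptad or the octad. Then $P_A$ is nef and big. The irreducible curves orthogonal to $P_A$ are the $e_j$ with $j\in T$, together with $c$ in the case of the octad. Moreover:
\begin{enumerate}
\item for a good heptad, $s_A^2=2$ and $|s_A|$ is base point free;
\item for the octad, $f=s_A-c$ defines an elliptic pencil with section $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be a good heptad. The class $s_A$ has square $2$ and positive degree, so it is effective. We have $s_A\cdot e_i=2$ for $i\in A$ and $s_A\cdot e_j=0$ for $j\in T$. Let $\xi$ be a $(-2)$-curve of degree $d>0$, and assume that $s_A\cdot\xi\le0$, that is, $\sum_Am_i\ge2d$. The Cauchy--Schwarz inequality gives $2\sum_Am_i^2\ge\frac87d^2$, so by \eqref{eq-norm},
$$\tfrac17d^2+3a^2+2\sum_{j\in T}m_j^2\le8.$$
If $a$ is odd, then at least two $m_j$ with $j\in T$ are odd, so $d^2\le7$. If $a$ is even, then $a=0$ and $d=4$. In both cases $\xi$ is listed in Lemma \ref{lem-roots}. But $s_A$ is positive on all classes of that list, a contradiction. So $s_A$ is nef, and by the Hodge index theorem it is orthogonal to no other curves than the $e_j$, $j\in T$. If it had base points, we could write $s_A=2f+\xi$ with $\xi$ a $(-2)$-curve orthogonal to $s_A$. However, $s_A-e_j$ is not divisible by $2$ in $\Lambda_r$.

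Let now $A$ be the octad. We compute $f^2=0$, $f\cdot h=5$, $f\cdot c=1$, and $f\cdot e_i=1,2,0$ for $i\le7$, $i=8$, $i\ge9$ respectively. By Riemann--Roch, $h^0(f)\ge2$. Assume that $f\cdot\xi<0$ for a $(-2)$-curve $\xi$. Then $f-\xi$ still moves, so it has positive degree, and $\xi$ is listed in Lemma \ref{lem-roots}. In the first case of that list, \eqref{eq-norm} gives $f\cdot\xi\in\{1,4\}$. In the other two cases, $f\cdot\xi\ge1$. So $f$ is nef, which proves (2). It follows that $P_A=2f+c$ is nef, with $P_A^2=2$ and $P_A\cdot c=0$.

Let $\xi\neq c$ be an irreducible curve orthogonal to $P_A$. It is a root with $\xi\cdot f=\xi\cdot c=0$, so $\sum_{i\le8}m_i=2d$. By \eqref{eq-cong}, the integer $a$ is even, and \eqref{eq-norm} becomes
$$2\sum_{i=1}^8\Big(m_i-\frac d4\Big)^2+3a^2+2\sum_{j\in T}m_j^2=8.$$
Hence $a=0$ and $d=4k$ with $k\in\Z$. The eight integers $m_i-k$ have the same parity, their sum is $0$, and the sum of their squares is at most $4$. So they all vanish. Now $0=4\,\xi\cdot c=12k-14k$ gives $k=0$, and $\xi=e_j$ for some $j\in T$.
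\end{proof}

\section{The involutions attached to heptads and to the octad}\label{sec-4}

In this section, we fix a $\Lambda_r$-surface $\Sigma$, let $\p$ be the tuple of nodes of its quartic model, and set $X=X_\p$. For a set of indices $A$, let $S_A=2H-E_A=S+E_T$. Part (1) of the next proposition describes the Kantor involution, which is classical for seven general points; see \cite{DO88}. We treat both parts by one argument.

\begin{proposition}\label{prop-inv}
Let $A$ be a good heptad or the octad. There is an involution $\theta_A\in\Psaut(X)$ with $\theta_A^*E_j=E_j$ for $j\in T$, and such that:
\begin{enumerate}
\item for a good heptad, $\theta_A^*H=8S_A-H$ and $\theta_A^*E_i=2S_A-E_i$ for $i\in A$;
\item for the octad, $\theta_A^*H=26S_A-H$, $\theta_A^*E_i=6S_A-E_i$ for $i\le7$, and $\theta_A^*E_8=8S_A-E_8$.
\end{enumerate}
\end{proposition}

The proof relies on two lemmas. Let $X_A$ be the blow-up of $\P^3$ at the points $p_i$, $i\in A$. The strict transform $\Sigma_A\in|2S_A|$ of the quartic is obtained from $\Sigma$ by contracting the curves $e_j$, $j\in T$, to the nodes $p_j$. The classes $H$, $E_i$, $S_A$ pull back to $h$, $e_i$, $s_A$ on $\Sigma$.

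For a good heptad, we set $Z=X_A$ and $Q=0$. For the octad, let $Z\to X_A$ be the blow-up of the strict transform of the twisted cubic, and let $Q$ be its exceptional divisor. The surface $\Sigma_A$ is smooth along this curve, so we identify it with its strict transform, and $Q$ pulls back to $c$ on $\Sigma$. In both cases,
$$\Sigma_A\sim 2S_A-Q=-K_Z,$$
and this class pulls back to $P_A$ on $\Sigma$.

\begin{lemma}\label{lem-small}
The divisor $-K_Z$ is nef and big. Let $\psi:Z\to Y$ be the morphism to the anticanonical model. Then $X_A\dashrightarrow Y$ is an isomorphism in codimension one, and a local isomorphism at $p_j$ for every $j\in T$.
\end{lemma}

\begin{proof}
The divisor $-K_Z\sim\Sigma_A$ is non-negative on curves not contained in $\Sigma_A$, and on the other curves by Lemma \ref{lem-nef}. Moreover, $(-K_Z)^3=P_A^2>0$. By the base point free theorem, $\psi$ is a birational morphism onto a normal variety, and it contracts exactly the $K_Z$-trivial curves.

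Let $D$ be a prime divisor contracted by $\psi$. Then $D\cdot K_Z^2=0$, so $D\ne\Sigma_A$, and the pullback $D|_\Sigma$ is effective and orthogonal to $P_A$. By Lemma \ref{lem-nef}, it lies in the span of $c$ and the $e_j$, $j\in T$. Write $D\sim D_0+kQ$ with $D_0\in\Pic(X_A)$. Then $D_0|_\Sigma$ lies in the same span, but also in the span of $h$ and the $e_i$, $i\in A$. These classes together form a basis of $\Lambda_r$, so $D_0=0$. Thus $A$ is the octad and $D=Q$. Conversely, $Q$ is contracted in that case, since $Q\cdot K_Z^2=c\cdot P_A=0$. This proves the first claim.

A $K_Z$-trivial irreducible curve through $p_j$ meets $\Sigma_A$, so it is contained in $\Sigma_A$. Its strict transform on $\Sigma$ is orthogonal to $P_A$, is not contracted in $\Sigma_A$, and meets $e_j$. Since $c\cdot e_j=0$, Lemma \ref{lem-nef} shows that there is no such curve. Zariski's main theorem concludes.
\end{proof}

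\begin{lemma}\label{lem-ring}
Let $R=\bigoplus_{m\ge0}H^0(X_A,mS_A)$ and let $w\in R_2$ be an equation of $\Sigma_A$. Then $Y={\rm Proj}\,R$, we have $R/wR=R(\Sigma,s_A)$, and
$$R=\C[x_0,x_1,y,w,z]/\big(z^2-G(x_0,x_1,y,w)\big).$$
The generators have degrees $1,1,1,2,3$ for a good heptad, and $1,1,4,2,6$ for the octad.
\end{lemma}

\begin{proof}
On $Z$, set $D_m=mS_A-\lfloor m/2\rfloor Q$. This is the round-up of $mS_A-\frac m2Q\equiv-\frac m2K_Z$, and
$$D_m-\Sigma_A\sim K_Z+D_m\sim D_{m-2}.$$
By the Kawamata--Viehweg vanishing theorem, $H^1(Z,D_{m-2})=0$ for $m\ge1$. So the restriction $H^0(Z,D_m)\to H^0(\Sigma_A,D_m)=H^0(\Sigma,D_m|_\Sigma)$ is surjective for all $m\ge0$.

The target equals $H^0(\Sigma,ms_A)$. This is clear for a heptad. For the octad, we have $(ms_A-kc)\cdot c=2k-m<0$ for $k<m/2$, so every section of $ms_A$ vanishes to order at least $m/2$ along $c$. Since $H^0(Z,D_m)\subset R_m$, we obtain $R/wR=R(\Sigma,s_A)$. Comparing the kernels of the two restriction maps, we get $R_m=H^0(Z,D_m)$ by induction on $m$. In particular, the even part of $R$ is the anticanonical ring of $Z$, and $Y={\rm Proj}\,R$.

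By Lemma \ref{lem-nef} and Subsection \ref{sub-k3}, the ring $R/wR$ is a free module with basis $1,z$ over $\C[x_0,x_1,y]$, with the stated degrees. Lift these four elements to $R$. As $w$ is not a zero divisor, $R$ is free with basis $1,z$ over the polynomial ring $\C[x_0,x_1,y,w]$. We complete the square in the relation expressing $z^2$.
\end{proof}

We can now construct the involutions.

\begin{proof}[Proof of Proposition \ref{prop-inv}]
The substitution $z\mapsto-z$ defines an involution $\theta$ of $Y$, whose quotient is $\P(1,1,1,2)$ or $\P(1,1,4,2)$. By Lemma \ref{lem-small}, it induces a pseudoautomorphism of $X_A$, and ${\rm Cl}(Y)=\Pic(X_A)$. The class group of the quotient has rank one, so the invariant part of ${\rm Cl}(Y)\otimes\Q$ is spanned by $S_A=-\frac12K_Y$. Hence
$$\theta^*D=\ell(D)S_A-D$$
for some linear form $\ell$. The number $D\cdot K_Y^2=D|_\Sigma\cdot P_A$ is $\theta$-invariant, so
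$$\ell(D)=\frac{2\,D|_\Sigma\cdot P_A}{s_A\cdot P_A}.$$
For a good heptad, this gives $\ell(H)=8$ and $\ell(E_i)=2$. For the octad, we have $s_A\cdot P_A=1$, $h\cdot P_A=13$, $e_i\cdot P_A=3$ for $i\le7$, and $e_8\cdot P_A=4$. These are the announced coefficients.

It remains to lift $\theta$ to $X$. Let $j\in T$. By Lemma \ref{lem-nef}, the system $|s_A|$ has no base point on $e_j$. After a linear change of the generators of degree one, we may thus assume that $x_0(p_j)\ne0$. Lemma \ref{lem-small} identifies a neighborhood of $p_j$ in $X_A$ with an open subset of the affine hypersurface $z^2=G(1,x_1,y,w)$. There, $\Sigma_A$ is the surface $z^2=G(1,x_1,y,0)$. It is singular at $p_j$, so $z(p_j)=0$. Therefore $\theta$ is a local isomorphism at $p_j$ and fixes this point. It lifts to a pseudoautomorphism $\theta_A$ of $X$, which preserves each $E_j$ with $j\in T$ and acts as $\theta^*$ on $\Pic(X_A)\subset\Pic(X)$.
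\end{proof}

\section{The action on the Picard group for ten points}\label{sec-5}

In this section, $r=10$ and $X$ is as in Section \ref{sec-4}. We write $\kappa_T=\theta_A$ for a good heptad $A$ with complement $T$, and $\iota=\theta_A$ for the octad.

We have $q(S)=-2$ and $q(E_i,S)=1$. So $\Pic(X)\otimes\C=\C S\oplus V$, where $V=S^\perp$ has the basis $v_i=E_i+\frac12S$, with
$$q(v_i,v_j)=\tfrac12-\delta_{ij}.$$
We identify $V$ with the quotient by $\C S$. On this quotient, Proposition \ref{prop-inv} gives $\theta_A^*v_j=v_j$ for $j\in T$, and
\begin{equation}\label{eq-action}
\begin{gathered}
\kappa_T^*v_i=2v_T-v_i\ \ (i\notin T),\\
\iota^*v_i=6(v_9+v_{10})-v_i\ \ (i\le7),\qquad \iota^*v_8=8(v_9+v_{10})-v_8.
\end{gathered}
\end{equation}
The map $\kappa_T^*$ is an isometry of $q$. Indeed, $q(S_A)=1$, and on $\Pic(X_A)$ it is given by $D\mapsto2q(D,S_A)S_A-D$. In particular, it preserves the subspace $V$.

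Let $\g$ be the Lie algebra of the Zariski closure of $\Psaut^*(X)$. It is contained in
$$\mathfrak p=\{M\in{\rm End}(\Pic(X)\otimes\C)\mid MS=0,\ {\rm tr}\,M=0\}=\mathfrak{sl}(V)\oplus{\rm Hom}(V,\C S).$$
We identify $\mathfrak{so}(V)$ with $\bigwedge^2V$ by setting $(x\wedge y)(v)=q(x,v)y-q(y,v)x$.

\begin{lemma}\label{lem-so}
The Lie algebra $\g$ contains $\mathfrak{so}(V)$.
\end{lemma}

\begin{proof}
Let $a,b,i,j$ be distinct indices with $a,b\le7$. Set $u=v_a+v_b$, $\delta=v_i-v_j$ and $N=\kappa_{\{a,b,i\}}^*\kappa_{\{a,b,j\}}^*$. By \eqref{eq-action}, the map $N$ fixes $v_a$ and $v_b$, and
\begin{equation}\label{eq-N}
Nv_i=v_i+2\delta+6u,\qquad Nv_j=v_j+2\delta+2u,\qquad Nv_k=v_k+2\delta+4u
\end{equation}
for every other index $k$. The endomorphism $2u\wedge\delta$ kills $v_a$ and $v_b$, and sends $v_i$, $v_j$, $v_k$ to $2\delta+2u$, $2\delta-2u$, $2\delta$. So it is nilpotent, and its exponential is $N$. Hence
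$$(v_a+v_b)\wedge(v_i-v_j)\in\g.$$

Given distinct $a,i,j$ with $a\le7$, choose distinct $b,b'\le7$ outside $\{a,i,j\}$. Writing
$$2v_a=(v_a+v_b)+(v_a+v_{b'})-(v_b+v_{b'}),$$
we see that $v_a\wedge v_i\equiv v_a\wedge v_j$ modulo $\g$. For distinct $a,b,b'\le7$, this yields
$$v_a\wedge v_b\equiv v_a\wedge v_{b'}\equiv v_b\wedge v_{b'}\equiv v_b\wedge v_a.$$
So $v_a\wedge v_b\in\g$, and then $v_a\wedge v_i\in\g$ for all $a\le7$ and all $i$. Finally, for $i,j\ge8$, the vector $x=v_1-v_2$ is orthogonal to $v_i$ and $v_j$, so
$$[x\wedge v_i,x\wedge v_j]=q(x)\,v_i\wedge v_j=-2\,v_i\wedge v_j$$
belongs to $\g$ too.
\end{proof}

\begin{lemma}\label{lem-lie}
We have $\g=\mathfrak p$.
\end{lemma}

\begin{proof}
As a module over $\mathfrak{so}(V)$, the space $\mathfrak p$ is the sum of $\mathfrak{so}(V)$, of the traceless self-adjoint endomorphisms of $V$, and of ${\rm Hom}(V,\C S)$. These modules are irreducible, of dimensions $45$, $54$ and $10$. By Lemma \ref{lem-so}, the algebra $\g$ is the sum of the first one and of some of the others. It is normalized by $\iota^*$.

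Assume that the second summand is missing. Then the action of $\iota^*$ on the quotient $V$ normalizes $\mathfrak{so}(V)$, so it multiplies $q$ by a scalar. This scalar is $1$, because $v_9$ is fixed and is not isotropic. But
$$q\big(6(v_9+v_{10})-v_1\big)=-\tfrac{25}2\neq q(v_1),$$
a contradiction. So $\g$ contains $\mathfrak{sl}(V)$.

Assume that $\g=\mathfrak{sl}(V)$. Then $\iota^*$ preserves the span $S^\perp$ of the images of the elements of $\g$. As it fixes $S$, it preserves the linear form $q(\cdot,S)$. But for the octad, $q(S_A,S)=0$, so $q(\iota^*E_1,S)=-1\ne q(E_1,S)$, a contradiction again.
\end{proof}

We end this section by studying one element.

\begin{lemma}\label{lem-poly}
Let $g=\iota\circ\kappa_{\{1,2,9\}}\circ\kappa_{\{1,2,3\}}$. The characteristic polynomial of $g^*$ is $(t-1)(t+1)^6\chi(t)$, where
$$\chi(t)=t^4-92t^3+94t^2-100t+1.$$
The polynomial $\chi$ is irreducible over $\Q$. Its roots are $\lambda$, $\mu^{-1}$ and two non-real numbers of modulus $(\mu/\lambda)^{1/2}$, where $90<\lambda<91$ and $99<\mu<100$.
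\end{lemma}

\begin{proof}
We have $g^*=N\iota^*$, where $N$ is given by \eqref{eq-N} with $(a,b,i,j)=(1,2,3,9)$. The fixed vector $S$ accounts for the factor $t-1$. In the quotient $V$, let $V_0$ be the span of $u=v_1+v_2$, $v_3$, $v_9$, $v_{10}$. It is stable under $N$ and $\iota^*$, which act on $V/V_0$ as $1$ and $-1$ respectively. On $V_0$, the matrix of $g^*$ is
$$\begin{pmatrix}1&6&2&4\\0&3&2&2\\0&-2&-1&-2\\0&0&0&1\end{pmatrix}
\begin{pmatrix}-1&0&0&0\\0&-1&0&0\\12&6&1&0\\12&6&0&1\end{pmatrix}
=\begin{pmatrix}71&30&2&4\\48&21&2&2\\-36&-16&-1&-2\\12&6&0&1\end{pmatrix}.$$
It has trace $92$ and determinant $1$. Its principal minors of size two add up to $51+1+23+11+9-1=94$, and those of size three to $37+63+1-1=100$. This gives $\chi$.

The polynomial $\chi$ changes sign between $90$ and $91$, and $t^4\chi(1/t)$ changes sign between $99$ and $100$. This defines $\lambda$ and $\mu$. The two other roots have sum $92-\lambda-\mu^{-1}\in(0,2)$ and product $\mu/\lambda\in(1,2)$, so they are non-real and conjugate. No root is an integer, and the product of the non-real roots is not an integer either. So $\chi$ is irreducible.
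\end{proof}

\section{Proof of the main theorems}\label{sec-6}

\begin{proof}[Proof of Theorem \ref{thm-eight}]
Let $\mathcal U$ be the smooth irreducible variety parametrizing a twisted cubic, seven distinct points on it and a point outside it. For $t\in\mathcal U$, let $Z_t$ be obtained by blowing up the eight points and then the cubic. We claim that for very general $t$, the eight points are the nodes of the quartic model of a $\Lambda_8$-surface.

By Proposition \ref{prop-quartic}, this holds for some $t_0\in\mathcal U$, and the $\Lambda_8$-surface is a smooth anticanonical divisor $\Sigma_{t_0}\subset Z_{t_0}$. By Lemma \ref{lem-small} and Kawamata--Viehweg vanishing, $H^1(Z_{t_0},-K_{Z_{t_0}})=0$. So $\Sigma_{t_0}$ extends to a smooth family of K3 surfaces $\Sigma_t\subset Z_t$ over a Zariski neighborhood of $t_0$. For very general $t$, specialization gives an isometric embedding $\Pic(\Sigma_t)\to\Lambda_8$. It is onto, since $h,e_i,c$ are the restrictions of $H,E_i,Q$. On $\Sigma_t$, the class $h$ is nef and the $e_i$ are effective, so $\Sigma_t$ is a $\Lambda_8$-surface. The map $\Sigma_t\to\P^3$ is given by $|h|$ and contracts $e_i$ to $p_i$, which proves the claim.

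Proposition \ref{prop-inv}(2), with $S_A=S=-\frac12K_X$, now provides $\iota$ and its action. Since
$$q(\iota^*E_1)=q(6S-E_1)=-13\neq-1=q(E_1),$$
the map $\iota^*$ is not an isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dense}]
Let $\p$ be the tuple of nodes of the quartic model of a $\Lambda_{10}$-surface. By Proposition \ref{prop-quartic}, such a tuple exists and is linearly independent. The Zariski closure of $\Psaut^*(X_\p)$ is clearly contained in the stated group. By Lemma \ref{lem-lie}, it contains its identity component $\C^{10}\rtimes{\rm SL}_{10}(\C)$. It also meets the other component, because $\det\kappa_T^*=(-1)^7=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dyn}]
Take $g$ as in Lemma \ref{lem-poly}. By Subsection \ref{sub-dyn}, we have $\lambda_1(g)=\lambda$ and $\lambda_2(g)=\mu$. Their minimal polynomials $\chi(t)$ and $t^4\chi(1/t)$ are not reciprocal, so they are not Salem numbers. Since $\lambda\ne\mu$, the map $g$ is primitive.

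An isometry of a non-degenerate quadratic form has the same eigenvalues as its inverse. So a pseudoautomorphism acting through a Weyl group has $\lambda_1=\lambda_2$, and is not birationally conjugate to $g$. Finally, $\lambda$ has a Galois conjugate of modulus $(\mu/\lambda)^{1/2}$. This number lies strictly between $1$ and $\mu/\lambda<2$, so it is not in the set \eqref{eq-lb}. Hence $g$ is not birationally conjugate to an automorphism of a smooth projective threefold.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-kantor}]
Let $\p$ and $\iota$ be as in Theorem \ref{thm-eight}. The points are linearly independent, so the standard Cremona transformation centered at $p_1,\ldots,p_4$ lifts to an isomorphism in codimension one $\sigma:X_\p\dashrightarrow X_{\p'}$, where $\p'$ consists of eight distinct points. We denote the classes on $X_{\p'}$ with primes, and set $I=\{1,2,3,4\}$ and $\varphi=\sigma\circ\iota$. Then
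\begin{align*}
\varphi^*H'&=\iota^*(3H-2E_I)=30S-3H+2E_I,\\
(\varphi^{-1})^*H&=(\sigma^{-1})^*(26S-H)=26S'-3H'+2E'_I.
\end{align*}
The coefficients of $H$ and $H'$ in these classes are $57$ and $49$.
\end{proof}

\end{document}
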